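\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\X}{\mathscr{X}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\ACA}{\mathrm{ACA}_0}
\DeclareMathOperator{\SSy}{SSy}
\DeclareMathOperator{\Cod}{Cod}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\tp}{tp}

\title{A note on standard systems and limits of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engstr\"om proved that a Scott set with a definable ultrafilter is the standard
system of a recursively saturated model of any completion of PA that it
contains. We give a short proof in which the model is collected one element at
a time inside a saturated model. It uses no ultrapower, no arithmetized
completeness theorem and no separate argument for recursive saturation. The
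same method, together with Lindenbaum's lemma, proves Engstr\"om's theorem on
end-extensions of models of $\ACA$.
\end{abstract}

\maketitle

Each parameter definable subset of a model $N$ of Peano arithmetic leaves a
trace on the natural numbers $\omega$, and these traces form the standard
system $\SSy(N)$. If $N$ is nonstandard then $\SSy(N)$ is a \emph{Scott set}: a
nonempty family of subsets of $\omega$, closed under joins and Turing
reducibility, which contains a path through each infinite binary tree that it
contains. The \emph{Scott set problem} asks whether all Scott sets arise in
this way. Scott \cite{Scott} showed that the countable ones do, and Knight and
Nadel \cite{KN} that those of size $\aleph_1$ do.

Engstr\"om \cite{E08} found a sufficient condition that does not mention
cardinality. Write $(A)_a=\{i \mid \langle a,i\rangle\in A\}$. A nonprincipal
ultrafilter $U$ on a Scott set $\X$ is \emph{definable} if
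$\{a \mid (A)_a\in U\}\in\X$ whenever $A\in\X$. Our purpose is to give a
simpler proof, in Section~\ref{sec:con}, of his main theorem.

\begin{thm}[Engstr\"om]\label{main}
If a Scott set $\X$ has a definable ultrafilter, then every consistent
completion $T\in\X$ of $\PA$ has a recursively saturated model $N$ with
$\SSy(N)=\X$.
\end{thm}

The proof in \cite{E08} obtains arithmetical closure of $\X$ from a lemma of
Kirby \cite{Kirby}, and a model of $T$ coded in $\X$ from the arithmetized
completeness theorem. It then forms an ultrapower from the functions coded in
$\X$, computes its standard system by a version of \L o\'s's theorem, and
passes to a recursively saturated model by a theorem of Wilmers \cite{Wilmers}.
The last step can be replaced by a direct proof that the ultrapower is
recursively saturated \cite[Theorem~4.3]{E04}. Gitman's related result on
proper Scott sets \cite{Gitman} is proved by iterating restricted ultrapowers.

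We code no model and construct no ultrapower. We start from the empty subset of
a saturated model of $T$ and add elements, preserving a single condition:
\emph{the type of every finite tuple belongs to $\X$}. Lemma~\ref{step} shows
that any partial type in $\X$ can be realized without violating this condition.
Elementarity, recursive saturation and the coding of the members of $\X$ are
three instances of that one step. The only results quoted in the proof are the
existence of $\kappa^+$-saturated models and the Tarski--Vaught test.

The plan of adding one realization at a time while keeping all types in $\X$
is the one used by Dolich, Knight, Lange and Marker \cite{DKLM} for real closed
fields and Presburger arithmetic, where the step rests on o-minimality and on
quantifier elimination. Our observation is that for $\PA$ the step can be taken
by the average type of a sequence of least witnesses. Average types are
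classical \cite{Shelah}, and the sequence is the one familiar from proofs that
ultrapowers are saturated. The use of definability to keep a limit inside $\X$
is taken from \cite{E08}.

Engstr\"om derives Theorem~\ref{main} from a theorem on end-extensions of
models of $\ACA$. We do not need that theorem, but in Section~\ref{sec:end} we
prove it too, by the same method.

\section{Background and preliminaries}

All theories and structures are in the language $\{0,1,+,\cdot,<\}$. Formulas
are identified with their G\"odel numbers, and tuples are coded by Cantor's
pairing function. We write $x\in y$ for a $\Delta_0$ formula saying that the
$x$th binary digit of $y$ is $1$. If $M\subseteq N$, an element $c\in N$
\emph{codes} the set $\{a\in M\mid N\models a\in c\}$, and $\Cod(N/M)$ is the
family of all sets so coded. A model is \emph{recursively saturated} if it
realizes each finitely satisfiable set $p(x,\bar b)$ with $\bar b$ a finite
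tuple and $p(x,\bar y)$ recursive.

For the theories $\RCA$ and $\ACA$ see \cite{Simpson}. Let $(M,\X)\models\RCA$.
Until Section~\ref{sec:end} the reader may take $M$ to be $\omega$ and $\X$ a
Scott set. A \emph{definable ultrafilter} on $\X$ is an ultrafilter $U$ of the
Boolean algebra $\X$, consisting of unbounded sets, such that
\[
\{a\in M\mid (A)_a\in U\}\in\X\qquad\text{for all }A\in\X .
\]
Note that $U$ contains each final segment $\{i\in M\mid i>a\}$.

Fix such a $U$ and let $\kappa=|\X|$. A set is \emph{small} if it has at most
$\kappa$ elements. Throughout, $K$ will be a $\kappa^+$-saturated model of
$\PA$, so that $K$ realizes every finitely satisfiable set of formulas
$\varphi(x)$ with parameters from a small set. Every consistent theory has a
$\kappa^+$-saturated model.

The ultrafilter is used only in the following lemma.

\begin{lem}\label{limit}
Let $B\subseteq K$ be small and let $c_i\in K$ for $i\in M$. There is $c\in K$
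such that the following hold for formulas with parameters in $B$.
\begin{itemize}
\item[$(i)$] If $K\models\varphi(c_i)$ for all sufficiently large $i$, then
$K\models\varphi(c)$.
\item[$(ii)$] If $(\varphi_a(x))_{a\in M}$ is a family of formulas and the set
$A=\{\langle a,i\rangle\mid K\models\varphi_a(c_i)\}$ is in $\X$, then so is
$\{a\in M\mid K\models\varphi_a(c)\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $q$ consist of the formulas $\varphi(x)$ over $B$ for which
$\{i\mid K\models\varphi(c_i)\}$ includes a member of $U$. Any finitely many of
them are satisfied by a common $c_i$, so some $c\in K$ realizes $q$. Then $(i)$
holds because $U$ contains the final segments. In $(ii)$ we have
$\varphi_a\in q$ if $(A)_a\in U$, and $\lnot\varphi_a\in q$ otherwise. Hence
$\{a\mid K\models\varphi_a(c)\}=\{a\mid (A)_a\in U\}\in\X$.
\end{proof}

We call such a $c$ a \emph{limit} of the $c_i$ over $B$.

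\section{The construction}\label{sec:con}

Let $\X$ and $T$ be as in Theorem~\ref{main}, let $M=\omega$, and let $K$ be a
$\kappa^+$-saturated model of $T$. For a finite tuple $\bar b$ from $K$, let
$\tp(\bar b)$ be the set of parameter-free formulas that it satisfies.

Call $B\subseteq K$ \emph{good} if $\tp(\bar b)\in\X$ for every finite tuple
$\bar b$ from $B$. The empty set is good, since $T$ is complete and belongs to
$\X$, and the union of a chain of good sets is good. An \emph{$\X$-type over
$B$} is a set of formulas $p(x,\bar b)$, finitely satisfiable in $K$, where
$\bar b$ is a finite tuple from $B$ and $p(x,\bar y)\in\X$. It need not be
complete.

\begin{lem}\label{step}
If $B$ is small and good, then every $\X$-type over $B$ has a realization
$c\in K$ such that $B\cup\{c\}$ is good.
\end{lem}

\begin{proof}
Let the type be $p(x,\bar b)$. For $i\in\omega$ let $\theta_i(x,\bar y)$ be the
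conjunction of the formulas in $p(x,\bar y)$ with G\"odel number below $i$ (or
$x=x$ if there are none). Let $c_i$ be the least element of $K$ satisfying
$\theta_i(x,\bar b)$, and let $c$ be a limit of the $c_i$ over $B$. By
Lemma~\ref{limit}$(i)$, $c$ realizes $p(x,\bar b)$.

It remains to show that $\tp(c,\bar d)\in\X$ for each tuple $\bar d$ from $B$.
For any formula $\varphi(x,\bar z)$ we have $K\models\varphi(c_i,\bar d)$ iff
\[
\exists x\,\bigl(\theta_i(x,\bar y)\land
\forall w{<}x\,\lnot\theta_i(w,\bar y)\land\varphi(x,\bar z)\bigr)
\ \in\ \tp(\bar b,\bar d).
\]
So $\{\langle\varphi,i\rangle\mid K\models\varphi(c_i,\bar d)\}$ is recursive
in $p\oplus\tp(\bar b,\bar d)$, and therefore belongs to $\X$. Apply
Lemma~\ref{limit}$(ii)$, indexing $\varphi(x,\bar d)$ by the G\"odel number of
$\varphi(x,\bar z)$ and putting $x\neq x$ at all other indices. It gives
$\tp(c,\bar d)=\{\varphi\mid K\models\varphi(c,\bar d)\}\in\X$.
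\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
There are at most $\kappa$ $\X$-types over a small good set $B$. Applying
Lemma~\ref{step} to each in turn, with unions at limit stages, we obtain a
small good set $B'\supseteq B$ containing realizations of them all. Let
$B_0=\emptyset$, $B_{n+1}=B_n'$ and $N=\bigcup_{n\in\omega}B_n$. Then $N$ is
good. An $\X$-type has only finitely many parameters, so every $\X$-type over
$N$ is realized by an element of $N$.

For types consisting of one formula this is the Tarski--Vaught test, so
$N\prec K$ and $N\models T$. For recursive types it says that $N$ is
recursively saturated. For the types
\[
\{n\in x\mid n\in A\}\cup\{n\notin x\mid n\in\omega\setminus A\},
\qquad A\in\X,
\]
it gives $\X\subseteq\SSy(N)$. Conversely, a set
$\{n\in\omega\mid N\models\varphi(n,\bar b)\}$ is recursive in $\tp(\bar b)$,
and so belongs to $\X$ because $N$ is good.
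\end{proof}

The construction can start from any good set $B_0$, after enlarging $\kappa$ if
necessary. A recursively saturated model of $\PA$ codes the type of each of its
tuples, so it is good as soon as its standard system is contained in $\X$.
Every such model, of any cardinality, therefore has a recursively saturated
elementary extension with standard system exactly $\X$.

\section{Definability and end-extensions}\label{sec:end}

We now let $M$ be arbitrary. A theory $T$ is \emph{coded in} $\X$ if
$T=A\cap\omega$ for some $A\in\X$. We write $M\models\Con_T$ if $M$ satisfies
the consistency statement of each finite subset of $T$.

\begin{thm}[Engstr\"om]\label{end}
Suppose that $(M,\X)\models\ACA$ and that $\X$ has a definable ultrafilter. Let
$T\supseteq\PA$ be coded in $\X$, with $M\models\Con_T$. Then $\X=\Cod(N/M)$
for some model $N$ of $T$ that end-extends $M$.
\end{thm}

In \cite{E08} the hypothesis is that there is a definable filter of unbounded
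sets which is \emph{complete}: each function in $\X$ with bounded range is
constant on a member of the filter. Considering characteristic functions shows
that such a filter is an ultrafilter, so Theorem~\ref{end} includes that
statement.

Suppose $M\subseteq B\subseteq K$. Call $B$ \emph{tame} if
\[
\{\bar a\in M^k\mid K\models\varphi(\bar a)\}\in\X
\]
for every formula $\varphi(y_1,\dots,y_k)$ with parameters in $B$. Tame sets
will take the place of good sets.

To get started we use two textbook facts. First, $\ACA$ proves Lindenbaum's
lemma, that each consistent set of sentences has a complete consistent
extension \cite[Theorem~IV.3.3]{Simpson}. Second, there is a finite fragment of
$\PA$ such that, for each $\Delta_0$ formula $\varphi$, $\PA$ proves that every
true numerical instance of $\varphi$ is provable in that fragment (formalized
$\Sigma_1$-completeness; see \cite{HP}). They yield the part of the
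arithmetized completeness theorem that we need. The definition of $T'$ below is
Feferman's device \cite{Feferman}.

\begin{lem}\label{start}
There is a $\kappa^+$-saturated $K\models T$ with $M\prec_{\Delta_0}K$ in which
$M$ is tame.
\end{lem}

\begin{proof}
Let $A\in\X$ be a set of sentences in the sense of $M$ with $A\cap\omega=T$.
Inside $(M,\X)$ form
\[
T'=\bigl\{\sigma\in A\bigm|\{\tau\in A\mid\tau\le\sigma\}
\text{ is consistent}\bigr\}.
\]
Then $T\subseteq T'$ because $M\models\Con_T$. Also $(M,\X)$ regards $T'$ as
consistent, since a refutation would use only axioms up to some $\sigma\in T'$.
Let $S\in\X$ be a complete consistent extension of $T'$ in the sense of
$(M,\X)$.

Take a new constant for each $a\in M$, and write $\underline a$ for the numeral
of $a$ in $M$. Let
\[
D=\{\varphi(a_1,\dots,a_k)\mid\varphi\text{ is a standard formula and }
\varphi(\underline{a_1},\dots,\underline{a_k})\in S\}.
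\]
This theory is complete and includes $T$. It is consistent, since replacing
constants by numerals would turn a refutation of $D$ into a refutation of $S$
in $M$. By the second fact above it contains all $\Delta_0$ sentences with
parameters that are true in $M$. So if $K$ is a $\kappa^+$-saturated model of
$D$, we may regard $M$ as a $\Delta_0$-elementary substructure of $K$. Finally
$K\models\varphi(a_1,\dots,a_k)$ iff
$\varphi(\underline{a_1},\dots,\underline{a_k})\in S$, so $M$ is tame by
comprehension.
\end{proof}

Fix this $K$. The analogue of Lemma~\ref{step} uses the same sequence of codes
as \cite{E08}.

\begin{lem}\label{step2}
If $B$ is small and tame, then every $A\in\X$ is coded by some $c\in K$ such
that $B\cup\{c\}$ is tame.
\end{lem}

\begin{proof}
For $i\in M$ let $c_i=\sum_{a\in A,\,a<i}2^a$, computed in $(M,\X)$. The
function $i\mapsto c_i$ is in $\X$. Let $c$ be a limit of the $c_i$ over $B$.
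If $a<i$ in $M$, then $K\models a\in c_i$ iff $a\in A$. Since $M\subseteq B$,
Lemma~\ref{limit}$(i)$ shows that $c$ codes $A$.

Let $\varphi(x,\bar y)$ have parameters in $B$. The relation that it defines on
$M$ is in $\X$, as $B$ is tame. Substituting the function $i\mapsto c_i$ gives
$\{\langle\bar a,i\rangle\mid K\models\varphi(c_i,\bar a)\}\in\X$, where
$\bar a$ ranges over $M^k$. By Lemma~\ref{limit}$(ii)$,
$\{\bar a\in M^k\mid K\models\varphi(c,\bar a)\}\in\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{end}]
The set $M$ is tame, and it is small because $\X$ contains all singletons.
Starting from $M$, apply Lemma~\ref{step2} to each $A\in\X$ in turn, with
unions at limit stages. This gives a tame set $B$ containing a code for every
member of $\X$. Let $N$ consist of the elements of $K$ definable with
parameters in $B$. As $\PA$ has definable Skolem functions, $N\prec K$, and so
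$N\models T$. Parameters from $N$ can be replaced by their definitions over
$B$, so $N$ is tame. Hence $\Cod(N/M)=\X$.

Suppose that $c\in N$ lies below an element of $M$. By tameness
$\{a\in M\mid c\le a\}$ is a nonempty member of $\X$, so it has a least element
$a$. Either $a=0$ or $a-1<c\le a$, and in both cases $c=a$. Thus $N$
end-extends $M$.
\end{proof}

The method does not settle the Scott set problem. Enayat \cite{Enayat}
constructed an arithmetically closed Scott set of size $\aleph_1$ with no
definable ultrafilter, and by \cite{KN} that set is nevertheless a standard
system.

\end{document}
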